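# A dynamically driven fixed point of the one-dimensional forest-fire model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the steady state of the one-dimensional forest-fire automaton when the lightning probability $f$ tends to zero and the growth probability $p$ is fixed or vanishes more slowly than any power of $f$. No closure approximation is made. On the scale $f^{-1/2}$ the model converges to stationary polynuclear growth. This limit has a line of fixed points, and an exact driving condition selects one of them. The density of fires is asymptotic to $\sqrt{2f}$, and the cluster exponent is $\nu=1/2$. The number of times a site burns has Kardar–Parisi–Zhang fluctuations.

## 1. Introduction

Vespignani, Zapperi and Loreto [1] proposed the Dynamically Driven Renormalization Group (DDRG) for critical non-equilibrium steady states. It couples a change of scale to a stationarity requirement, the driving condition, which is evaluated in a product-measure approximation. For the one-dimensional forest-fire automaton [2,3] it gives the cluster exponent $\nu=1$ in the variable $\theta=f/p$. This value is stated for $f\ll p\ll1$.

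The exact results that support $\nu=1$ concern fires that burn a cluster instantaneously [4]. That model has since been studied rigorously by van den Berg and Járai [5], Brouwer and Pennanen [6], and Bressaud and Fournier [7]. The closest work with a finite fire speed is that of Le Cousin [8]. He obtained scaling limits for the transient evolution of a continuous-time version. Clar, Drossel and Schwabl [9] pointed out that existing renormalization schemes do not distinguish instantaneous burning from the limit in which $f\to0$ is taken before $p\to0$.

Here we solve the second limit in the steady state on the infinite line. As far as we know, this has not been done before. The limit is the polynuclear growth (PNG) model, whose square-root law and fluctuations are classical [10–12].

Fire fronts resemble PNG steps over short times, but this does not identify the steady state. PNG conserves the excess of left-moving over right-moving fronts, and has one steady state for each value of that excess. In the forest the conservation law is broken by events that vanish in the scaling limit. The main work is to prove that these events drive the excess to zero.

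The paper is organized as follows. Section 2 defines the steady states and states the result. Section 3 coarse grains the dynamics and derives the driving condition. Section 4 identifies the fixed point, and Section 5 contains the conclusions. Appendix A counts the fronts stopped by empty sites.

## 2. Non-equilibrium steady states

A site $x\in\mathbb Z$ at time $t$ is empty, a tree, or burning: $\sigma(x,t)=0,1,2$. Let $\omega(x,t)$ and $\zeta(x,t)$ be independent Bernoulli variables with means $f$ and $p$. From time $t-1$ to time $t$:

- a burning site becomes empty;
- an empty site becomes a tree if $\zeta(x,t)=1$;
- a tree burns if a neighbor was burning or if $\omega(x,t)=1$.

A *steady state* is a stationary, translation-invariant law. One exists by compactness. We run it for all $t\in\mathbb Z$ and write $\rho_i$ for the density of state $i$. Stationarity gives $p\rho_0=\rho_2$.

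The PNG model is driven by a unit Poisson process in $\mathbb R\times(0,\infty)$. A path is *causal* if its speed is at most one. Let $\mathcal L(z,z')$ be the largest number of Poisson points on a causal path from $z$ to $z'$. The height is
$$H(x,t)=\max_{|y-x|\le t}\big[H(y,0)+\mathcal L((y,0),(x,t))\big].\tag{1}$$
We use three known facts.

**(F1)** [10,11] Let the up and down steps of $H(\cdot,0)$ be independent Poisson processes with densities $\rho_\pm$, where $2\rho_+\rho_-=1$. Then the increments of $H$ are stationary in time. We call this process $H^a$, with slope $a=\rho_+-\rho_-$ and $H^a(0,0)=0$.

**(F2)** [13] In probability and uniformly in $|c|\le1$, $\ \mathcal L((ct,0),(0,t))/t\to\sqrt{2(1-c^2)}$.

**(F3)** [11,12] The variable $(H^0(0,t)-\sqrt2\,t)/(t/\sqrt2)^{1/3}$ converges in law to the Baik–Rains distribution $F_0$.

**Theorem.** *Let $f\to0$, with $p=p(f)$ bounded away from $1$ and $\log(1/p)/\log(1/f)\to0$. Put $\xi=f^{-1/2}$. For any choice of steady states, the following hold.*

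1. *$\rho_2\sim\sqrt{2f}$ and $\rho_0\sim\sqrt{2f}/p$.*
2. *At a fixed time, the positions of the right- and left-moving fronts, divided by $\xi$, converge to independent Poisson processes of density $1/\sqrt2$. The number of times that site $\lfloor x\xi\rfloor$ burns during $(0,t\xi]$ converges to $H^0(x,t)-H^0(x,0)$ in finite-dimensional distributions.*
3. *The size of the tree cluster containing the origin, divided by $\xi$, converges to the law with density $2y\,e^{-\sqrt2\,y}$ on $y>0$.*
4. *If $n_t$ is the number of times the origin burns during $(0,t\xi]$, then $(n_t-\sqrt2\,t)/(t/\sqrt2)^{1/3}$ converges in law to $F_0$ when first $f\to0$ and then $t\to\infty$.*

## 3. The dynamically driven scaling limit

Throughout, we set
$$\tau=\frac{\log\xi}{|\log(1-p)|},\qquad \kappa=f\tau,\qquad m=\rho_2+\xi^{-1}.$$
Thus $(1-p)^\tau=1/\xi$, $\tau\to\infty$ and $\tau=\xi^{o(1)}$. No bound on $m\xi$ is assumed; it will be derived. Every statement about right-movers has a mirror image for left-movers.

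### 3.1 Coarse graining

Let $N(x,t)$ be the indicator that $\sigma(x,t)=2$, and define
$$R(x,t)=N(x,t)\,[1-N(x+1,t-1)],\qquad L(x,t)=N(x,t)\,[1-N(x-1,t-1)].$$
These mark the *right-movers* and *left-movers*, which we also call fronts. Their densities are $\rho_R$ and $\rho_L$. A tree ignited by lightning alone gives birth to one front of each kind.

A right-mover at $(x,t)$ does one of three things:

- it is *blocked* if $x+1$ is empty;
- it *collides* with a left-mover if $x+1$ burns, or if $x+1$ is a tree and $x+2$ burns;
- otherwise it *advances* to $(x+1,t+1)$.

Opposite fronts never cross. By stationarity, the ends of right-movers have the same space-time density as their births, which is at most $f$. In particular $\rho_2=\rho_R+\rho_L+O(f)$.

A right-mover stays on one *row* $u=t-x$. Rows with smaller $u$ lie *ahead* of it. Given the configuration at some early time, the states on rows $\le u$ depend only on the noise on rows $\le u$. The whole life of a right-mover on row $u$ is determined by this information.

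On the edge $(x,x+1)$ define the charge $q_t(x)=L(x+1,t)-R(x,t)$. Let $B^R_t(x)$ and $B^L_t(x)$ indicate that a right- or left-mover is blocked across this edge. Checking the possible states of the two sites gives
$$q_{t+1}(x)-q_t(x)=N(x+1,t+1)-N(x,t+1)+B^R_t(x)-B^L_t(x).\tag{2}$$
Write $Q_t(x,y)$ and $D_t(x,y)$ for the oriented sums of $q_t$ and $B^R_t-B^L_t$ over the edges from $x$ to $y$.

The *gain* of a causal lattice path $\pi=(\pi_t)$ in one step is
$$g_t(\pi)=N(\pi_{t+1},t+1)+Q_t(\pi_t,\pi_{t+1}).$$
For two paths and $Y_t=Q_t(\pi_t,\pi'_t)$, equation (2) gives
$$Y_{t+1}-Y_t=g_t(\pi')-g_t(\pi)+D_t(\pi_{t+1},\pi'_{t+1}).\tag{3}$$

The *backward path* from a space-time site is built downwards in time. From a site ignited by a neighbor it steps to that neighbor, choosing the left one in a tie. From any other site it steps vertically. Its gain is one when the upper site of the step is a birth, and zero otherwise.

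**Lemma 1.** *Let $\Gamma(n)$ be the largest number of sites with $\omega=1$ on a causal path of $n$ steps ending at a given site. Then*
$$\mathbb E\,\Gamma(n)\le(1+o(1))\sqrt{2f}\,n+C\big(1+\sqrt{n/\xi}\big).$$

*Proof.* Group the sites into $2\times2$ blocks in the coordinates $(t-x,t+x)$. Each block holds two sites. Its total $\omega$ is dominated by a geometric variable with tail $(2f)^k$. Hence $\Gamma(n)$ is dominated by a geometric last-passage time from a corner to the antidiagonal at distance $n+2$.

Add boundary weights with tail $(2f)^{k/2}$ on both axes. This increases the passage times. It also makes their horizontal and vertical increments along an antidiagonal independent, each with the boundary law [14]. The passage time at one end of the antidiagonal has mean $(n+2)\sqrt{2f}/(1-\sqrt{2f})$. Along the antidiagonal it is a centered random walk with step variance $O(1/\xi)$. Doob's inequality completes the proof. ∎

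For $T\ge\xi$, let $\Omega=\{(x,t):-2T\le t\le T,\ |x|\le5T-t\}$. Let $\Lambda$ be the sum of three quantities:

- the largest number of sites with $\omega=1$ on a causal path in $\Omega$;
- the number of fronts on the bottom of $\Omega$;
- the number of fronts blocked in $\Omega$.

**Lemma 2.** *Let $\pi$ be a causal path lying at distance at least $2s+2$ from the boundary of $\Omega$. Consider the sites of $\Omega$ that lie on a row crossed by $\pi$, within $s\ge1$ time steps of the crossing. At most $Cs\Lambda$ of them hold an advancing right-mover.*

*Proof.* Take any causal path in $\Omega$ and extend it vertically to the bottom. Compare it by (3) with the backward path from its endpoint. This shows that its total gain is at most $\Lambda$.

Let $g_t^+$ be $g_t$ plus the number of fronts blocked across the edge used at step $t$. Then $g^+_t\ge0$ and $\sum_t g_t^+\le2\Lambda$.

A vertical step from $(x,t)$ crosses the row of $(x,t+1)$. A left step crosses the rows of $(x-1,t)$ and $(x-1,t+1)$. A right step crosses none. In each case the number of advancing right-movers at the listed sites is at most $g_t^+$. Apply this to the translates of $\pi$ by $(j,j)$ for $|j|\le s+1$. ∎

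### 3.2 The driving condition

A front born less than about $\tau$ steps behind another soon meets a site that has not regrown. Each front therefore causes a follower to be blocked at rate about $\kappa$. In a dense train of fronts the leader lives longer, and this rate can reach $2\kappa$. The next proposition makes this precise.

Fix $0<\eta<1/10$ and put $s=\lceil\xi^{2-\eta/2}\rceil$. Call a front *long* at a site if it advances at least $\xi^{1+\eta/2}$ more times, and *short* otherwise. Let $R^*$ and $L^*$ mark long fronts, with densities $\rho_R^*$ and $\rho_L^*$. Define
$$W^+(x,t)=\sum_{1\le j\le(1+\eta)\tau}R(x,t-j)+\sum_{(1+\eta)\tau<j\le2\tau}R^*(x,t-j),$$
$$W^-(x,t)=\sum_{\eta\tau<j\le(1-\eta)\tau}R(x,t-j).$$
Both depend only on the rows ahead of $(x,t)$.

**Proposition 3.**

*(a) Outside a set of density at most $(C\eta+o(1))\kappa m$, every blocked right-mover was born at most $2s$ steps earlier, at a site with $W^+\ge1$.*

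*(b) Let $b(z)$ indicate that a right-mover is born at $z$ and blocked within $s$ steps. Then $\mathbb E(\omega W^--b)_+=o(\kappa m)$.*

The proof is in Appendix A. Since $\mathbb E[\omega W^+]\le2\kappa\rho_R$, blocked fronts have density at most $C\kappa m$.

Let $\gamma$ be the backward path from $(0,0)$ and let $T=\lceil K/\kappa\rceil$. Set
$$\mathcal G=\{(x,t):-T\le t<0,\ t\le x<\gamma_t\}.$$
This is the region between the left edge of the backward light cone and $\gamma$.

**Proposition 4 (driving condition).** *One can let $K\to\infty$ and $\eta\to0$ slowly with $f$, keeping $\xi^\eta\to\infty$, so that the following holds. For $k=1,2$ and $w_t=(1-k\kappa)^{|t|}$,*
$$2\rho_L\le\sqrt{2f}+k\kappa^2\,\mathbb E\sum_{(x,t)\in\mathcal G}w_t\,\big[R^*+(k-1)(L-R)\big](x,t)+o(m).\tag{4}$$

*Proof.* We first keep $K$ and $\eta$ fixed. Apply (3) to the ray $\pi_t=t$ and to $\gamma$, noting that $Y_0=0$. Summation by parts over $-T\le t<0$ gives
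$$\sum w_{t+1}g_t(\pi)=\sum w_{t+1}g_t(\gamma)+w_{-T}Y_{-T}+\sum w_{t+1}\big[D_t(t+1,\gamma_{t+1})+k\kappa Y_t\big].\tag{5}$$

The first three terms are estimated as follows.

- On the left, $\mathbb E\,g_t(\pi)=\rho_2+\rho_L-\rho_R=2\rho_L+O(f)$.
- The gain of $\gamma$ over its last $n$ steps is at most $\Gamma(n)$. By Lemma 1 and a second summation by parts, the first sum on the right has mean at most $(\sqrt{2f}+o(m))/(k\kappa)$.
- The boundary term has mean at most $Ce^{-K}Tm$.

For the last sum, let $S^R$ and $S^L$ be the weighted numbers of blocked right- and left-movers that it contains. We claim that
$$S^R\le\kappa\sum_{\mathcal G}w\,(R+R^*)+\mathcal E,\qquad S^L\ge\kappa\sum_{\mathcal G}w\,L-\mathcal E,\tag{6}$$
where $\mathbb E\,\mathcal E\le(C_K\eta+o(1))Tm$. Because $\mathcal G$ is random, we prove (6) uniformly over causal paths.

*From blockings to births.* Extend $\gamma$ vertically below time $-T$, and cut $[-T-2s,0)$ into blocks $I_i=[t_i,t_i+s)$. The sequences $U_t=t-\gamma_t$ and $V_t=t+\gamma_t$ are nondecreasing. Put
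$$\mathcal G^+=\bigcup_i\{t\in I_i,\ U_{t_i}\le t-x\le0\},$$
$$\mathcal G^-=\bigcup_{t_i\ge-T}\{t\in I_i,\ 2t_i+4s\le t+x<V_{t_i}\},$$
both restricted to $t<0$.

A right-mover counted in $S^R$, and born at most $2s$ steps earlier, is born in $\mathcal G^+$. A left-mover born in $\mathcal G^-$ and blocked within $s$ steps is counted in $S^L$. Over $2s$ steps the weight changes by a factor $1+O(\kappa s)=1+o(1)$.

By Proposition 3, and up to errors of the allowed size, $S^R$ is therefore at most $\sum_{\mathcal G^+}w\omega W^+$. Likewise $S^L$ is at least the sum over $\mathcal G^-$ of $w\omega$ times the mirror image of $W^-$.

*Replacing $\omega$ by its mean.* In each block, the sums of $w(\omega-f)W^+$ over successive rows form a martingale. There are $O(T)$ rows, and $W^+\le2\tau$. The variance is therefore at most $C\kappa\tau mTs$.

By Doob's inequality, the maxima over all row intervals, summed over the blocks, have mean at most
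$$C_K\,T\sqrt{\tau m/s}=o(Tm),$$
because $ms\ge\xi^{1-\eta/2}$. The left-movers are treated in the mirror filtration.

*Removing the shifts in $W^\pm$.* A vertical shift by at most $2\tau$ changes $\mathcal G^\pm$ by $O(\tau T)$ sites. This costs $O(f\tau^2T)=o(Tm)$. Hence $fW^+$ may be replaced by $\kappa(R+R^*)$, and the mirror image of $fW^-$ by $\kappa L$. The remaining error has mean $O(\eta\kappa mT^2)$.

*Returning to $\mathcal G$.* The sets $\mathcal G^+\setminus\mathcal G$ and $\mathcal G\setminus\mathcal G^-$ are covered by three kinds of sites:

- deterministic strips of $O(sT)$ sites;
- $O(T)$ further sites;
- sites within $s$ steps, along their row or mirror row, of its crossing with $\gamma$.

Lemma 1 and Proposition 3 give $\mathbb E\Lambda\le C_KTm$. By Lemma 2, these sets contain on average at most $C_K(sTm+T+fT^2)$ fronts of the relevant kind. The term $fT^2$ accounts for fronts that do not advance. Multiplied by $\kappa$, this is $o(Tm)$, which proves (6).

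Finally, $Y_t$ differs by $O(1)$ from the sum of $L-R$ over the section of $\mathcal G$ at time $t$. Insert (6) in (5), take expectations and multiply by $k\kappa$. This gives (4) with error $(C_K\eta+CKe^{-K}+o(1))m$. A diagonal choice of $K$ and $\eta$ finishes the proof. ∎

## 4. The fixed point and its exponents

### 4.1 Bounds on the density of fronts

The weighted volume of the backward cone satisfies
$$k\kappa^2\sum_{t<0}2|t|\,w_t=\frac2k+o(1).\tag{7}$$

Take $k=2$ in (4). The bracket is at most $L$, so $2\rho_L\le\sqrt{2f}+\rho_L+o(m)$. Adding the mirror inequality gives $\rho_2\le2\sqrt{2f}+o(m)$. Hence
$$m=O(1/\xi).\tag{8}$$

Now take $k=1$. Then $2\rho_L\le\sqrt{2f}+2\rho_R^*+o(1/\xi)$. Adding the mirror inequality bounds the density of short fronts:
$$(\rho_R-\rho_R^*)+(\rho_L-\rho_L^*)\le\sqrt{2f}+o(1/\xi).\tag{9}$$

### 4.2 Identification of the fixed point

**Every limit is a PNG process.** Define
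$$h(x,t)=Q_0(0,x)+\sum_{0<t'\le t}N(x,t').$$
Fix a box of side $M\xi$. By (8), the expected number of blocked fronts in it is $O(M^2\kappa\xi)$. The expected number of lightning strokes on sites that are not trees is $O(M^2/(p\xi))$. Both tend to zero. When neither occurs, (2) gives
$$h(x,t+1)=\max\{h(x-1,t),\ h(x+1,t),\ h(x,t)+\omega(x,t+1)\}.\tag{10}$$

By (8), along a subsequence the rescaled front positions at time zero converge to stationary point processes of finite intensity.

The two limiting processes have disjoint supports. Indeed, if opposite fronts are within $\delta\xi$ of each other, one of them is born or ends within $\delta\xi$ time steps. In a fixed rescaled window this has probability $O(\delta)$.

The rescaled lightning at positive times converges to an independent unit Poisson process. Iterating (10) expresses $h$ as a maximum over chains of strokes. In the limit these strokes are almost surely in general position with respect to each other and to the initial steps.

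Therefore $h(\lfloor x\xi\rfloor,\lfloor t\xi\rfloor)$ converges in finite-dimensional distributions to a solution $H$ of (1). The increments of $H$ are stationary in space and time. Its initial up and down steps are the limiting left- and right-movers.

**Long fronts are not seen locally.** In the absence of blocking, $h$ is constant along an advancing right-mover. Suppose one visits $[-M\xi,M\xi]\times[0,M\xi]$ and survives for $M'\xi$ further steps. Its height is at most the maximum of $h$ on this box, which is tight.

On the other hand, by (10), its final height is at least $h(\lfloor2M\xi\rfloor,0)$ plus the length of a longest chain in a parallelogram. This parallelogram lies ahead of the front, has width $M\xi$, and has length of order $M'\xi$. The chain length diverges in probability when $f\to0$ and then $M'\to\infty$.

Since $\xi^\eta\to\infty$, with probability tending to one no long front visits the box.

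**The slope is zero.** The previous step, (9) and Fatou's lemma give $\mathbb E H(0,t)\le\sqrt2\,t$.

By the ergodic theorem, $H(y,0)/y$ tends to a possibly random slope $a$ as $y\to\pm\infty$. Then (1) and (F2) give, in probability,
$$\frac{H(0,t)}t\to\max_{|c|\le1}\Big[ac+\sqrt{2(1-c^2)}\Big]=\sqrt{2+a^2}.$$
Fatou's lemma now forces $a=0$ almost surely.

**The law is that of $H^0$.** We use the path-crossing comparison of Cator and Pimentel [15]. Drive $H$, $H^\delta$ and $H^{-\delta}$ by the same Poisson points. Consider the maximizers in (1) for $|x|\le M$. By (F2), they are $o(t)$ for $H$, and $\pm t\delta/\sqrt{2+\delta^2}+o(t)$ for $H^{\pm\delta}$.

Let $x<x'$. With high probability the optimal path for $H$ to $(x',t)$ crosses the optimal path for $H^\delta$ to $(x,t)$. Exchange their final parts, and argue likewise with $H^{-\delta}$. This gives, simultaneously for all $-M\le x<x'\le M$,
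$$H^{-\delta}(x',t)-H^{-\delta}(x,t)\ \le\ H(x',t)-H(x,t)\ \le\ H^{\delta}(x',t)-H^{\delta}(x,t).$$

For $(x,x')=(-M,M)$ the difference between the two bounds is an integer with mean $4\delta M$. By (F1) it is uniformly integrable in $t$. So all three profiles have the same increments on $[-M,M]$ with probability at least $1-4\delta M-o(1)$.

The law of the increments of $H$ does not depend on $t$. Letting $t\to\infty$ and then $\delta\to0$ shows that $H$ has the law of $H^0$. Every subsequence has this limit, which proves part 2. Part 4 follows from (F3).

### 4.3 Densities and clusters

To prove part 1 we must exclude rare dense trains of fronts, which local convergence does not detect.

Let $Z_R$ and $Z_L$ count the short fronts in an interval of length $M\xi$. They converge to independent Poisson variables of mean $M/\sqrt2$. By (9), the mean of their sum is asymptotically no larger than the mean of its limit. Hence they are uniformly integrable, and
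$$\rho_L-\rho_L^*\sim\sqrt{f/2},\qquad \limsup\mathbb E|Z_L-Z_R|\le C\sqrt M.\tag{11}$$

Use (4) again with $k=2$. Its bracket equals
$$L^*+\big[(L-L^*)-(R-R^*)\big].$$
Cut each horizontal section of the cone into intervals of length $M\xi$. The complete intervals contained in $\mathcal G$ are controlled by (11). The one incomplete interval contributes at most the maximum of $Z_R+Z_L$ over the section. By uniform integrability, the mean of this maximum is sublinear in the number of intervals.

By (7), the signed term therefore contributes at most $(C/\sqrt M+o(1))/\xi$ to (4). Letting $M\to\infty$ gives
$$2\rho_L\le\sqrt{2f}+\rho_L^*+o(1/\xi).$$
By (11), the left side equals $\sqrt{2f}+2\rho_L^*+o(1/\xi)$. Thus $\rho^*_L=o(1/\xi)$, and likewise $\rho_R^*=o(1/\xi)$. Together with $p\rho_0=\rho_2$, this proves part 1.

For part 3, fix a window of length $M\xi$. With probability tending to one, no site in it has been empty for $3\tau$ steps, and no front has ended near it during the last $3\tau$ steps. Then every site that is not a tree lies within $O(\tau)=o(\xi)$ of a front.

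The rescaled cluster of the origin therefore converges to the gap containing the origin in a Poisson process of density $\sqrt2$. This gap is a sum of two independent exponentials of rate $\sqrt2$, which proves part 3. ∎

**Table I.** The one-dimensional model as $\theta\to0$, in the regime of the Theorem.

| | DDRG [1] | This work |
|---|---|---|
| Cluster scale | $\theta^{-1}$ | $(p\theta)^{-1/2}$ |
| $\nu$ | $1$ | $1/2$ |
| Density of fires | mean-field closure | $(1+o(1))\sqrt{2f}$ |
| Cluster of a given site | power law | density $2ye^{-\sqrt2y}$ after scaling |
| Fluctuations of the burn count | not computed | $t^{1/3}$, with law $F_0$ |

## 5. Conclusions

In this regime the program of the DDRG can be carried out without truncation. The change of scale produces the line of fixed points $H^a$, and the driving condition (4) selects $a=0$. The result shows that $\nu=1$ does not hold throughout $f\ll p\ll1$. It does not conflict with [4–7], where burning is instantaneous.

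The Theorem does not cover $p$ equal to a fixed power of $f$, and part 4 is an iterated limit. We have not proved that the steady state is unique at fixed parameters; the result holds for every translation-invariant one. The argument is one-dimensional and does not improve the two-dimensional forest-fire or sandpile exponents of [1].

## Appendix A. Counting blocked fronts

Here $\eta$ is fixed, and $\lesssim$ hides factors $\xi^{o(1)}$. A density is *negligible* if it is $\lesssim fm\xi^{-\eta/2}$. Note that $f^2$ and $f\xi^{-1-\eta}$ are negligible. We refer to spatial positions as *columns*.

Put $\pi_j=(1-p)^{j-2}\asymp\xi^{-j/\tau}$. Suppose a column burns $j$ rows ahead of a right-mover. The front can enter that column only if one of $j-2$ specified growth variables equals one. If that was the last burning and the front is blocked there, all of them vanish. We call $j$ the *lag*.

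### A.1 Rare configurations

**(E1)** *The probability of finding opposite fronts within distance $C\tau$ of a given site, at a given time, is $\lesssim f$.*

Since they cannot cross, one of them is born or ends within $C'\tau$ steps.

**(E2)** *Let $j\le(2-\eta)\tau$. Pairs of right-movers with lag $j$ that share $s$ columns have superpolynomially small density. The probability of finding right-movers at both $(0,0)$ and $(j,0)$ is $\lesssim m\xi^{-\eta/2}$.*

The first event costs $(1-\pi_j)^s\le\exp(-c\xi^{\eta/2})$. Outside that event, the younger front was born in the last $s+j$ steps. At that moment the other was already present or was born simultaneously. This has probability at most $2(s+j)f(\rho_R+f)$.

We use the following union bound repeatedly in boxes of side $C\tau$. Each front in the box is either present at a fixed time just before the box, or is born from later lightning. The configuration at that time, the later strokes and the later growth variables are independent. There are $\xi^{o(1)}$ choices of positions. So we may multiply the following factors:

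- $f$ for each distinct stroke;
- $m$ for one front already present, or the bounds (E1) and (E2) for two;
- $1-p$ for each growth variable required to vanish.

Say that a right-mover *reaches* a column if it visits it or is blocked by it. A *pair* $(\alpha,\beta)$ consists of two right-movers, with $\beta$ ahead, such that $\alpha$ reaches a column visited by $\beta$. The pair is *direct* if $\beta$ visits the birth column of $\alpha$. Otherwise it is *inverted*, and $\alpha$ reaches the birth column of $\beta$.

For each lag $j\le3\tau$, pairs have density at most $2f(\rho_R+fj)\le Cfm$.

**(E3)** *Inverted pairs with lag at most $(2-3\eta)\tau$ are negligible.*

The left-mover born with $\beta$ must end before it meets $\alpha$. There are four possibilities.

1. It collides with another right-mover. That front is at most $(2-\eta)\tau$ rows ahead of $\alpha$.
2. It is blocked with lag at least $\eta\tau$. This costs a factor $C\xi^{-\eta}$.
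3. It is blocked with smaller lag, and the last burning of that column was a right-mover. Again that front is at most $(2-\eta)\tau$ rows ahead of $\alpha$.
4. It is blocked with smaller lag, and that column was ignited by another left-mover.

In each case the stroke creating $\beta$ costs $f$. The union bound then gives the claim, using (E2) in cases 1 and 3 and (E1) in case 4.

**(E4)** *Consider pairs with lag at most $(2-3\eta)\tau$ in which $\alpha$ is blocked by a column last ignited by $\beta$, within $C\tau$ columns of the end of $\beta$. These are negligible.*

By (E3) we may assume that the pair is direct. Condition on the rows up to that of $\beta$. Ends of right-movers have density at most $f$. Sum over the distance $d$ from the birth of $\alpha$ to the end of $\beta$. For each lag $j$ the density is at most
$$f\sum_{d\ge0}f\,(1-\pi_j)^{(d-C'\tau)_+}\,C'\tau\pi_j\ \lesssim\ f^2.$$

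### A.2 Proof of Proposition 3(a)

Let $\alpha$ be born in column $y_0$ and blocked by column $c$ with lag $j$. Put $J=(1+\eta)\tau$.

Lags $j>(2+\eta)\tau$ contribute $\lesssim m\xi^{-2-\eta}$, which is negligible. We divide the remaining lags into three cases.

**Case 1.** *Some right-mover $\beta$, at most $J$ rows ahead, visits a column in $[c-2\tau,c]$ reached by $\alpha$.*

By (E3) we may assume that the pair is direct. Then $W^+\ge1$ at the birth of $\alpha$. By (E2) we may also assume that the age of $\alpha$ is at most $2s$.

**Case 2.** *Case 1 fails, and the last burning of $c$ was a right-mover $\beta$.*

Then $j>J$. Pairs with $(2-3\eta)\tau<j\le(2+\eta)\tau$ have total density at most $C\eta\kappa m$.

For smaller $j$ we may again assume that the pair is direct and that the age of $\alpha$ is at most $2s$. If $\beta$ is long at column $y_0$, then $W^+\ge1$ at the birth of $\alpha$. If it is not, then $c-y_0\le\xi^{1+\eta/2}$. This last possibility has density $\lesssim fm\,\xi^{1+\eta/2}\pi_J$, which is negligible.

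**Case 3.** *Case 1 fails, and $c$ was last ignited by a left-mover $\lambda$.*

If $j>J$, then (E1) bounds the density by $\lesssim f\pi_J$, which is negligible. So assume $j\le J$. The front $\lambda$ cannot cross $\alpha$. Within $J$ columns it therefore either ignites $y_0$ ahead of $\alpha$, or ends.

*Suppose that $\lambda$ ignites $y_0$.* If $j\le\eta\tau$, then $\alpha$ is born at most $\eta\tau$ steps after its column burned. This has density at most $\eta\kappa\rho_2$. If $j>\eta\tau$, the density is $\lesssim fm\xi^{-\eta}$.

*Suppose instead that $\lambda$ ends first.* It cannot collide with $\alpha$, and a collision with another front would give Case 1. So $\lambda$ is blocked by a column $y\in[y_0,c-1]$, at a site $i\le j$ rows ahead of $\alpha$. There are two possibilities for the preceding burning of $y$.

- It is more than $J$ rows ahead of $\alpha$. Then at least $(J-i-2)+(j-2)\ge J-4$ growth variables vanish in columns $y$ and $c$. By (E1) this is negligible.
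- It is at most $J$ rows ahead. Since Case 1 fails, it was caused by a second left-mover $\lambda'$, at most $J$ mirror rows ahead of $\lambda$. If $\lambda'$ ends within $J$ columns, the mirror of (E4) applies, and each such pair is near at most $\xi^{o(1)}$ blocked right-movers. Otherwise $\lambda'$ ignites $y_0$. The box then contains both left-movers and the birth of $\alpha$, which is negligible by (E2).

This exhausts the cases. ∎

### A.3 Proof of Proposition 3(b)

Fix $\eta\tau<j\le(1-\eta)\tau$ and put $A=\lceil\xi^{1-\eta/2}\rceil$. Suppose that $\omega(x,t)=1$ and that a right-mover $\beta$ is at $(x,t-j)$. Let $Z$ consist of the $j$ rows behind $\beta$, in columns $x,\dots,x+2A$.

We discard the following five events. Jointly with our assumption, each has negligible probability.

1. $\beta$ ends within $2A$ steps. The probability is $O(f^2A)$.
2. Another right-mover visits column $x$ during $[t-\tau,t)$, or is at $(x-1,t-1)$. Use (E2).
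3. $Z$ contains another stroke. The conditional probability is $O(f\tau A)$.
4. Column $x$ has no growth between $t-j+2$ and $t-1$. The conditional probability is $\pi_j\le C\xi^{-\eta}$.
5. Each of the next $A$ columns has growth in the corresponding time window. The conditional probability is at most $\exp(-c\xi^{\eta/2})$.

No left-mover can enter $Z$ across $\beta$. Outside events 1–3, therefore, the only possible fire in the first $A+3$ columns of $Z$ is the one started at $(x,t)$.

Outside event 4, the stroke at $(x,t)$ does create a right-mover. Outside event 5, this front is blocked within $A\le s$ steps, so $b(x,t)=1$. Excluding event 2 also gives $W^-(x,t)=1$. Summing over $j$ proves the claim. ∎

## References

1. A. Vespignani, S. Zapperi and V. Loreto, *Dynamically Driven Renormalization Group*, arXiv:cond-mat/9603052.
2. P. Bak, K. Chen and C. Tang, Phys. Lett. A **147**, 297 (1990).
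3. B. Drossel and F. Schwabl, Phys. Rev. Lett. **69**, 1629 (1992).
4. B. Drossel, S. Clar and F. Schwabl, Phys. Rev. Lett. **71**, 3739 (1993).
5. J. van den Berg and A. A. Járai, Commun. Math. Phys. **253**, 633 (2005).
6. R. Brouwer and J. Pennanen, Electron. J. Probab. **11**, 1133 (2006).
7. X. Bressaud and N. Fournier, Ann. Probab. **38**, 1783 (2010).
8. J.-M. Le Cousin, *Asymptotics of one dimensional forest fire process with non instantaneous propagation*, arXiv:1503.03819.
9. S. Clar, B. Drossel and F. Schwabl, J. Phys.: Condens. Matter **8**, 6803 (1996).
10. C. H. Bennett, M. Büttiker, R. Landauer and H. Thomas, J. Stat. Phys. **24**, 419 (1981).
11. M. Prähofer and H. Spohn, J. Stat. Phys. **115**, 255 (2004).
12. J. Baik and E. M. Rains, J. Stat. Phys. **100**, 523 (2000).
13. D. Aldous and P. Diaconis, Probab. Theory Relat. Fields **103**, 199 (1995).
14. T. Seppäläinen, *Lecture Notes on the Corner Growth Model* (2009).
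15. E. Cator and L. P. R. Pimentel, Probab. Theory Relat. Fields **154**, 89 (2012).
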